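\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\Fln{{\rm Flags}({\mathbb C}^n)}
\newcommand\groth{{\mathfrak G}}
\newcommand\dbar{\overline{\partial}}
\newcommand\sA{{\mathsf A}}
\newcommand\sL{{\mathsf L}}
\newcommand\sS{{\mathsf S}}
\newcommand\tree{{\mathcal T}}

\begin{document}
\pagestyle{plain}

\title{A direct proof of the $K$-theory truncation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To {\bf truncate} a Grothendieck polynomial is to set every variable after
$x_t$ equal to zero. Knutson and Yong used truncation to show that certain
Schubert structure constants in $K(\Fln)$ count leaves in a tree of
``marching'' moves. We prove their theorem from the definition of the
Grothendieck polynomials, without quoting a transition formula or a
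Monk-type rule. We apply one string of divided difference operators to an
identity between two monomials, and the terms that survive are the
marching moves.
\end{abstract}

\section{Introduction}

The $K$-theory ring of the flag variety $\Fln$ has a basis consisting of
the classes $[{\mathcal O}_{X_\pi}]$, $\pi\in S_n$, where $X_\pi$ is the
Schubert variety of codimension $\ell(\pi)$. Multiplication in this basis,
\[
[{\mathcal O}_{X_\sigma}]\cdot[{\mathcal O}_{X_\rho}]
=\sum_\pi C_{\sigma,\rho}^{\pi}\,[{\mathcal O}_{X_\pi}],
\]
defines the {\bf Schubert structure constants}. They do not depend on $n$,
so we index them by elements of $S_\infty=\bigcup_n S_n$.
Brion~\cite{brion} showed that
$(-1)^{\ell(\sigma)+\ell(\rho)-\ell(\pi)}C_{\sigma,\rho}^{\pi}$ is
nonnegative. When $\ell(\pi)=\ell(\sigma)+\ell(\rho)$, the
{\em cohomology case}, one recovers the structure constants of $H^*(\Fln)$.

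A.~Knutson and A.~Yong~\cite{KY} gave a counting rule for the family of
{\em truncation Schubert problems}, which includes those solved by
M.~Kogan~\cite{kogan} and A.~Buch~\cite{buch}. It is Theorem~\ref{thm:main}
below. Rules for permutations with separated descents have since been found
by D.~Huang~\cite{huang} and by Knutson and P.~Zinn-Justin~\cite{KZJ}.
These count tableaux and puzzles, and so do not by themselves give the rule
of~\cite{KY}.

The argument in~\cite{KY} is brief because its hard step is imported: it
takes as given the transition formula of A.~Lascoux~\cite{lascoux}, in the
form due to C.~Lenart~\cite[Cor.~3.10]{lenart}. Lenart first expands an
arbitrary product $x_k\groth_w$ as a signed sum over chains in Bruhat order,
and then obtains the transition formula by cancelling terms (see
also~\cite[\S3.1]{MP}). For double Grothendieck polynomials there are proofs
by A.~Weigandt~\cite[App.~A]{weigandt} and by E.~Marberg~\cite{marberg},
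who works from the Chevalley formula of Lenart and Postnikov.

Here we replace all of that input by a half-page computation, the proof of
Theorem~\ref{thm:step}. Its point is that the pivots of a permutation depend
only on the subword of its ``small'' letters. If the large letters are first
moved out of the way, a single pass of divided differences through the small
letters produces each marching move exactly once, with its sign. No chains
in Bruhat order appear, and no two terms have to be cancelled. The only facts
we quote are that the Grothendieck polynomials exist, are linearly
independent, and multiply like the Schubert classes.

The plan of truncating the polynomial of a direct sum of permutations is
Knutson and Yong's, and we keep it. Descending from dominant permutations by
divided differences is a classical method of Lascoux, and the commutation
relation (\ref{eqn:comm}) is standard. The closest argument we know is the
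proof of a symplectic transition formula by Marberg and
B.~Pawlowski~\cite[\S3.3]{MP}. It uses the same relation, in a downward
induction with seven cases. We have not been able to compare our computation
with the text of~\cite{lascoux}, and claim no priority over it.

Lemmas~\ref{lem:words}--\ref{lem:length} supply three points that~\cite{KY}
leaves to the reader or leaves implicit. The last of them is needed for the
cohomology statement.

\section{Marching moves and the main theorem}

We recall the definitions of~\cite{KY}, using matrix coordinates. A
permutation $w$ has a {\bf dot} at each cell $(p,w(p))$. The {\bf hook} of a
dot is its cell together with all cells due east or due south of it. The
cells on no hook are the {\bf boxes} of the {\bf diagram} $D(w)$, and there
are $\ell(w)$ of them.

Let $\gamma\neq id$. Its {\bf maximal corner} $(g,c)$ is the last box in the
lowest nonempty row of $D(\gamma)$. The index $g$ is the last descent of
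$\gamma$. (We give $id$ the last descent $0$.) Among the dots northwest of
$(g,c)$, those with no other such dot to their southeast are the
{\bf pivots}.

Fix a pivot $(i,d)$. It is the only dot in the rectangle
$R=[i,g]\times[d,c]$, so every other hook meets $R$ in a whole row, a whole
column, or not at all. The cells of $R$ missed by the other hooks therefore
form a grid $P\times Q$, and the boxes in $R$ are
$(P\setminus\{i\})\times(Q\setminus\{d\})$. To {\bf march} towards the pivot,
erase its hook and slide each of these boxes one step northwest in the grid,
hopping over the other hooks. They then occupy
$(P\setminus\{g\})\times(Q\setminus\{c\})$.

To {\bf $K$-march} towards a nonempty set $I$ of pivots, march towards its
members from top to bottom. Between consecutive marches, add a box at the
position of the dot in row $g$.

These moves are easy to describe on words. For a word $a_1\cdots a_g$ of
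distinct positive integers, let $[a_1\cdots a_g]$ be the permutation that
begins with this word and continues with the unused integers in increasing
order. The following notation is used throughout. Write
\[
\gamma=[\sA\,b],\qquad \sA \text{ a word of length } g-1 .
\]
In $D([a_1\cdots a_g])$, row $p\leq g$ has its boxes in the columns $q<a_p$
with $q\notin\{a_1,\ldots,a_{p-1}\}$, and the lower rows are empty. Hence $c$
is the largest integer below $b$ that is not in $\sA$, and deleting the
maximal corner leaves the diagram of
\[
\gamma'=[\sA\,c].
\]
Call a letter of $\sA$ {\bf large} if it exceeds $c$ and {\bf small}
otherwise. Let $\sL$ and $\sS$ be the subwords of large and of small letters.
We name each dot by its column. Then {\em the pivots are the letters of $\sS$
that exceed all later letters of $\sS$.}

Given a set $I=\{d_1>\cdots>d_m\}$ of pivots, let $\gamma_I$ be obtained from
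$[\sA\,c]$ by the substitution
\begin{equation}\label{eqn:cycle}
(d_1,d_2,\ldots,d_m,c)\ \longmapsto\ (c,d_1,\ldots,d_{m-1},d_m).
\end{equation}
For empty $I$ this means $\gamma_I=\gamma'$.

\begin{Lemma}\label{lem:words}
$K$-marching towards $I$ turns $D(\gamma)$ into $D(\gamma_I)$. In particular,
$\ell(\gamma_I)=\ell(\gamma)+|I|-1$.
\end{Lemma}

\begin{proof}
Let $I=\{d\}$, with $d$ in row $i$. We pass from $\gamma'$ to $\gamma_I$ by
trading the dots $(i,d),(g,c)$ for $(i,c),(g,d)$. The two pairs of hooks cover
the same cells outside $R$, so there $D(\gamma_I)$ agrees with $D(\gamma')$
and with $D(\gamma)$. Inside $R$ the new pair covers the last row and the last
column, and the remaining hooks cover the complement of $P\times Q$. This
leaves the boxes $(P\setminus\{g\})\times(Q\setminus\{c\})$, as required.

If $m>1$, the first march gives a permutation $[\sA'd_1]$. Adding the box
$(g,d_1)$ raises the last letter to the next integer not in $\sA'$. The result
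has maximal corner $(g,d_1)$ and has $d_2,\ldots,d_m$ among its pivots, so we
may induct on $m$. Marches preserve the number of boxes, and $m-1$ boxes are
added.
\end{proof}

\begin{Example}\label{ex:one}
For $\gamma=4712635=[47126]$ we have $c=5$, $\sL=7$ and $\sS=412$. The pivots
are $4$ and $2$, and
\[
\gamma'=[47125],\quad \gamma_{\{4\}}=[57124],\quad
\gamma_{\{2\}}=[47152],\quad \gamma_{\{4,2\}}=[57142].
\]
\end{Example}

For $t\geq1$ and $\beta\in S_\infty$, the tree $K\tree_t(\beta)$ is grown from
a root labeled $\beta$. A vertex whose label $\gamma$ has last descent at most
$t$ is a leaf. We call it a {\bf labeled leaf}, or a {\bf $\gamma$-leaf}.
A vertex whose label $\gamma$ has last descent $g>t$ has one child $\gamma_I$
for each nonempty set $I$ of pivots. If there are no pivots, it has instead a
single null leaf, marked $\emptyset$. The subtree $\tree_t(\beta)$ uses only
the sets with $|I|=1$. Both trees are finite: the word of $\gamma_I$ has
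length $g$ and ends in a letter below $b$, so the pair $(g,\gamma(g))$
decreases lexicographically from parent to child.

For $\sigma,\alpha\in S_n$, put
$\sigma\star_n\alpha=[\sigma(1),\ldots,\sigma(n),n+\alpha(1),\ldots,n+\alpha(n)]$.

\begin{Theorem}[Knutson--Yong]\label{thm:main}
Let $\sigma,\alpha\in S_n$, and let $\sigma$ have last descent at most $t$.
Suppose that $K\tree_t(id\star_n\alpha)$ has exactly one labeled leaf, with
label $\rho$. Then for every $\pi\in S_\infty$,
\[
(-1)^{\ell(\sigma)+\ell(\rho)-\ell(\pi)}C_{\sigma,\rho}^{\pi}
=\#\{\pi\text{-leaves of }K\tree_t(\sigma\star_n\alpha)\}.
\]
If $\ell(\pi)=\ell(\sigma)+\ell(\rho)$, then also
\[
C_{\sigma,\rho}^{\pi}=\#\{\pi\text{-leaves of }\tree_t(\sigma\star_n\alpha)\}.
\]
\end{Theorem}

In~\cite{KY}, such a triple $(\sigma,\rho,\pi)$ is called a truncation
Schubert problem subjugate to $(t,\alpha)$. The restrictions $t\leq 2n$ and
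$\rho\in S_n$ stated there will not be needed.

\begin{Example}
Take $n=t=2$ and $\sigma=\alpha=21$. The root $id\star_2\alpha=[124]$ has the
single child $\rho=132$. The root $\sigma\star_2\alpha=[214]$ has the children
$312$, $231$ and $321$. All of these children are leaves, so
\[
[{\mathcal O}_{X_{213}}]\cdot[{\mathcal O}_{X_{132}}]
=[{\mathcal O}_{X_{312}}]+[{\mathcal O}_{X_{231}}]-[{\mathcal O}_{X_{321}}].
\]
\end{Example}

\section{Proof of Theorem~\ref{thm:main}}

Let $s_j$ exchange $x_j$ and $x_{j+1}$, and define operators on
${\mathbb Z}[x_1,x_2,\ldots]$ by
\[
\partial_j=\frac{1-s_j}{x_j-x_{j+1}},\qquad
\theta_j=(1-x_j)\,\partial_j,\qquad
\dbar_j=\partial_j\,(1-x_{j+1})=1+\theta_j .
\]
The {\bf Grothendieck polynomials} $\groth_w$, $w\in S_\infty$, of Lascoux and
Sch\"utzenberger~\cite{LS} (see also~\cite{FK}) are determined by
$\groth_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ for all $n$, and
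\begin{equation}\label{eqn:def}
\dbar_j\groth_w=
\begin{cases}
\groth_{ws_j}&\text{if } w(j)>w(j+1),\\
\groth_w&\text{otherwise.}
\end{cases}
\end{equation}
They are linearly independent and satisfy
$\groth_\sigma\groth_\rho=\sum_\pi C_{\sigma,\rho}^\pi\groth_\pi$. We
abbreviate $\groth_{[a_1\cdots a_g]}$ to $\groth[a_1\cdots a_g]$. Three
standard facts follow directly from the definitions.

\begin{itemize}
\item[(a)] The operator $\dbar_j$ fixes exactly the polynomials symmetric in
$x_j,x_{j+1}$, and commutes with multiplication by them. So $\groth_w$ has this
symmetry when $j$ is not a descent of $w$. In particular, it involves no
variable beyond the last descent.

\item[(b)] If the row lengths $\lambda_1,\lambda_2,\ldots$ of $D(w)$ weakly
decrease, then $\groth_w=x^\lambda$. Indeed, suppose $w\in S_n$ is not the
longest element, and let $j$ be its first ascent. Then
$\lambda_j=\lambda_{j+1}$, and the row lengths of $ws_j$ are obtained by adding
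$1$ to $\lambda_j$. They still weakly decrease, so downward induction gives
$\groth_w=\dbar_j(x_jx^\lambda)=x^\lambda$.

\item[(c)] As operators,
\begin{equation}\label{eqn:comm}
\dbar_j\,(1-x_j)=(1-x_{j+1})\,\theta_j ,
\end{equation}
since both sides equal $(1-x_j)(1-x_{j+1})\,\partial_j$.
\end{itemize}

We can now compute the effect of one round of marching. The resulting identity
is Lascoux's transition formula, written in words.

\begin{Theorem}\label{thm:step}
For $\gamma\neq id$, in the notation of Section~2,
\[
\groth_{\gamma'}-\groth_\gamma=(1-x_g)\sum_I(-1)^{|I|}\,\groth_{\gamma_I},
\]
where $I$ runs over all sets of pivots, including the empty set.
\end{Theorem}

\begin{proof}
{\em Step 1: two monomials.} Let $k=|\sL|+1$. We claim that
\begin{equation}\label{eqn:start}
\groth[\sL\,c\,\sS]-\groth[\sL\,b\,\sS]=(1-x_k)\,\groth[\sL\,c\,\sS].
\end{equation}
Suppose first that $\sL$ and $\sS$ are decreasing. The row lengths of
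$[\sL\,c\,\sS]$ are then its letters minus one. Those of $[\sL\,b\,\sS]$ are the
same, except that the $k$th is $c$ rather than $c-1$, because all integers
strictly between $c$ and $b$ lie in $\sL$. Both sequences weakly decrease, so
(b) gives (\ref{eqn:start}). Every other ordering of $\sL$ and $\sS$ is reached
by swaps at descents within $\sL$ or within $\sS$. The operators $\dbar_j$ that
perform them have $j\neq k-1,k$, so they commute with $1-x_k$.

\smallskip
{\em Step 2: pass through the small letters.} Apply
$\dbar_{g-1}\cdots\dbar_k$ to (\ref{eqn:start}). On the left use
(\ref{eqn:def}), noting that $b$ and $c$ exceed every letter of $\sS$. On the
right use (\ref{eqn:comm}) repeatedly. This gives
\[
\groth[\sL\,\sS\,c]-\groth[\sL\,\sS\,b]
=(1-x_g)\,\theta_{g-1}\cdots\theta_k\,\groth[\sL\,c\,\sS].
\]
By (\ref{eqn:def}), if $e,d$ are the letters in positions $j,j+1$, then
\[
\theta_j\,\groth[\cdots e\,d\cdots]=
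\begin{cases}
\groth[\cdots d\,e\cdots]-\groth[\cdots e\,d\cdots]&\text{if } e>d,\\
0&\text{if } e<d.
\end{cases}
\]
Regard $e$ as being carried through $\sS$ from left to right, starting with
$e=c$. If the next letter $d$ is larger than $e$, the term vanishes. Otherwise
we either carry $e$ past $d$, or, with a factor $-1$, put $e$ down in place of
$d$ and pick up $d$.

A term is thus specified by the letters $d_1,\ldots,d_m$ picked up. It survives
exactly when each $d_u$ exceeds the later letters of $\sS$ up to and including
$d_{u+1}$, and $d_m$ exceeds all later letters. Equivalently, each $d_u$ exceeds
all later letters of $\sS$, that is, each $d_u$ is a pivot. The term has sign
$(-1)^m$, and its word is $\sL\,\sS\,c$ after the substitution
(\ref{eqn:cycle}). This proves the theorem when $\sA=\sL\,\sS$.

\smallskip
{\em Step 3: put the large letters back.} In general, $\sA$ is reached from
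$\sL\,\sS$ by adjacent swaps, each moving a large letter from position $j$ past
a small letter in position $j+1\leq g-1$. Such a swap does not change $\sS$ or
the pivots, and $\dbar_j$ commutes with $1-x_g$. In every term of the identity,
position $j$ holds that large letter and position $j+1$ holds a letter at most
$c$. So $\dbar_j$ performs the swap in all terms at once.
\end{proof}

\begin{Example}
In Example~\ref{ex:one} we have $k=2$, and
\[
\theta_4\theta_3\theta_2\,\groth[75412]
=\groth[74125]-\groth[75124]-\groth[74152]+\groth[75142].
\]
The terms that pick up $1$ vanish on meeting $2$. Applying $\dbar_1$ turns the
four words into those of
$\gamma',\gamma_{\{4\}},\gamma_{\{2\}},\gamma_{\{4,2\}}$.
\end{Example}

Let $r_t$ be the ring homomorphism that sets $x_{t+1}=x_{t+2}=\cdots=0$.

\begin{Theorem}\label{thm:trunc}
For every $\gamma\in S_\infty$,
\[
r_t(\groth_\gamma)=\sum_{\pi}(-1)^{\ell(\pi)-\ell(\gamma)}\,
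\#\{\pi\text{-leaves of }K\tree_t(\gamma)\}\;\groth_\pi .
\]
\end{Theorem}

\begin{proof}
If the root is a leaf, then $r_t(\groth_\gamma)=\groth_\gamma$ by (a).
Otherwise $g>t$, and applying $r_t$ to Theorem~\ref{thm:step} gives
\[
r_t(\groth_\gamma)=\sum_{I\text{ nonempty}}(-1)^{|I|-1}\,r_t(\groth_{\gamma_I}).
\]
By Lemma~\ref{lem:words}, the sign is $(-1)^{\ell(\gamma_I)-\ell(\gamma)}$. The
sum is empty when there are no pivots. Now induct on the height of the tree.
\end{proof}

The next identity is well known. We include a proof.

\begin{Lemma}\label{lem:product}
For $\sigma,\alpha\in S_n$ we have
$\groth_{\sigma\star_n\alpha}=\groth_\sigma\,\groth_{id\star_n\alpha}$.
\end{Lemma}

\begin{proof}
Let $f$ be the difference of the two sides. We induct on
$\ell(\sigma)+\ell(\alpha)$, the case $\sigma=\alpha=id$ being trivial. If $j$
is not a descent of $\sigma\star_n\alpha$, then $\dbar_jf=f$ by (a). If it is a
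descent, then it is a descent of exactly one of $\sigma$ and $id\star_n\alpha$.
The other factor commutes with $\dbar_j$, so $\dbar_jf=0$ by induction. Thus
$(1-x_j)\partial_jf\in\{0,-f\}$ for every $j$.

Suppose $f\neq0$. Since $\partial_j$ lowers degree, it must kill the lowest
homogeneous component of $f$ for every $j$, so that component is a constant. But
$f$ has no constant term. Indeed, each $\dbar_j$ lowers degree by at most one,
so $\groth_w$ has no terms of degree below $\ell(w)$.
\end{proof}

For the cohomology statement we need to know the length of $\rho$.

\begin{Lemma}\label{lem:length}
If $K\tree_t(\beta)$ has a labeled leaf, then it has one of length
$\ell(\beta)$.
\end{Lemma}

\begin{proof}
Let $h(w)$ be the largest number of boxes in a column of $D(w)$. Column $q$ has
one box for each larger letter preceding $q$ in $w$. A march from $\gamma$
towards $d$ transfers boxes from column $c$ to column $d$, and keeps the other
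column counts. Before the march, column $c$ has $k=|\sL|+1$ boxes. After it,
column $d$ has $k+\#\{\text{small letters}>d\}$ boxes. So marching never lowers
$h$, and neither does adding a box. If $d$ is the largest small letter, which is
always a pivot, then the two counts are exchanged and $h$ is unchanged.

A labeled leaf has all its boxes in the first $t$ rows, so the hypothesis gives
$h(\beta)\leq t$. Starting from $\beta$, march always towards the largest small
letter. This preserves both $h$ and $\ell$. We never meet a vertex with $g>t$
and no small letter, since there $h\geq k=g>t$. So the path ends at a labeled
leaf.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:length}, $\ell(\rho)=\ell(\alpha)$. Hence
$r_t(\groth_{id\star_n\alpha})=\groth_\rho$ by Theorem~\ref{thm:trunc}. Also
$r_t(\groth_\sigma)=\groth_\sigma$ by (a). Applying $r_t$ to
Lemma~\ref{lem:product} therefore gives
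\[
\groth_\sigma\groth_\rho=r_t(\groth_{\sigma\star_n\alpha}).
\]
Expand the right side by Theorem~\ref{thm:trunc} and compare coefficients of
$\groth_\pi$. Since $\ell(\sigma\star_n\alpha)=\ell(\sigma)+\ell(\rho)$, this is
the first formula. By Lemma~\ref{lem:words}, a leaf has the same length as the
root exactly when every step leading to it has $|I|=1$, that is, when it lies in
$\tree_t(\sigma\star_n\alpha)$. This gives the second formula.\qed

\medskip
\noindent{\bf Extension to double Grothendieck polynomials.}
These satisfy (\ref{eqn:def}) with the initial values
$\prod_{i+j\leq n}(x_i+y_j-x_iy_j)$. Fact (b) holds, with the same proof, once
$x^\lambda$ is replaced by the product of $x_i+y_j-x_iy_j$ over the boxes
$(i,j)$ of $D(w)$. The right side of (\ref{eqn:start}) then acquires the factor
$1-y_c$, which commutes with all our operators. So the same three steps prove
the double transition formula of~\cite{weigandt,marberg}:
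\[
\groth_{\gamma'}-\groth_\gamma
=(1-x_g)(1-y_c)\sum_I(-1)^{|I|}\,\groth_{\gamma_I}.
\]
We do not claim an equivariant version of Theorem~\ref{thm:main}.

\end{document}
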